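\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AX}{A_{\mathcal X}}
\newcommand{\BY}{B_{\mathcal Y}}
\newcommand{\hl}{\hat\ell}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Alg}{\texttt{WeightedFTPL}}

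\title{Minimax rates of fixed sampling in extensive-form games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax regret in zero-sum imperfect information games when trajectories are collected with a \emph{fixed sampling} policy. For $T$ episodes of length $H$, \citet{fiegel2024} bound it by $\tilde\cO(H^{3/2}\sqrt{\kappa T})$, where $\kappa$ is the largest sum of importance weights that a policy can collect. They ask whether $\kappa$ measures the difficulty of the problem. We show that the correct measure, $K$, is the expectation of such a maximum after each terminal weight is multiplied by an independent exponential variable. Let $\sigma$ be the largest weight. For every tree without forced moves and every sampling policy, the minimax regret at confidence $1-\delta$ is
\[
\Theta\Big(\sqrt{T\,(K+\sigma\log(1/\delta))}\Big)
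\]
as soon as this is below $T$. The constants are universal and no logarithm is hidden. The same rate holds on arbitrary trees if the total loss of an episode is at most one. In the remaining case our bounds agree within a factor $\cO(1+\log H)$, and the regret is $\tilde\cO(\sqrt{H\kappa T})$. On regular trees with branching observations, the resulting sample complexity improves the best known one, on-policy methods included, by a factor of order $H$.
\end{abstract}

\section{Introduction}

An extensive-form game describes a sequential interaction by a tree. When information is imperfect, a player sees only the information set that contains the current state. Under perfect recall \citep{kuhn1950}, the information sets of each player form a tree of their own, and this tree governs how hard the game is to learn.

We consider two-player zero-sum games learned by self-play from \emph{trajectory feedback}: transitions and losses are unknown, and an episode reveals a single path. The usual way to obtain $\epsilon$-optimal strategies is to give each player a regret minimizer and average the policies. Let $H$ be the length of an episode, and let $\AX$ and $\BY$ be the total numbers of actions of the two players. The best known guarantee is that of \texttt{BalancedFTRL} \citep{fiegel2023}, which succeeds with probability $1-\delta$ after
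\[
\cO\big(H(\AX+\BY)\log((\AX+\BY)/\delta)/\epsilon^2\big)
\]
episodes. The factor $H$ disappears when all information sets have the same number of actions. The corresponding lower bounds match up to logarithms and are proved on particular trees.

That algorithm samples with the policy it is learning, so its importance weights change at every round. In the \emph{fixed sampling} framework \citep{lanctot2009,mcaleer2022}, each player instead collects data with a policy $s$ chosen once. \citet[Theorem~4.1]{fiegel2024} analyze an arbitrary $s$. With at most $A$ actions per information set, their \texttt{LocalOMD} algorithm has, with probability $1-\delta$, a regret of at most
\begin{equation}\label{eq:source}
(4+2\sqrt3)\,H^{3/2}\sqrt{\log(A)\log\!\big(2(\AX+1)/\delta\big)\,\kappa(s)\,T},
\qquad
\kappa(s):=\max_\mu\sum_{x,a}\frac{\mu(x,a)}{s(x,a)} .
\end{equation}
Here $\mu(x,a)$ is the realization plan of the policy $\mu$. They leave open whether $\sqrt{\kappa(s)T}$ is a lower bound. The underlying question is the following: given a tree and a sampling policy, what is the smallest achievable regret?

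\paragraph{Contributions}
\begin{itemize}
\item We propose \Alg, a perturbed leader whose noise is scaled by the importance weights. Its regret is at most $48\sqrt{H\kappa(s)T\log(e\AX/\delta)}$ on every tree, which improves \eqref{eq:source} by a factor of order $H\sqrt{\log A}$. Without forced moves, the remaining factor $\sqrt H$ disappears too.

\item We prove a lower bound for every tree and every sampling policy. Together with the upper bound, it gives the minimax regret up to universal constants when there is no forced move, or when the total loss is at most one. Otherwise a factor $\cO(1+\log H)$ remains.

\item We answer the question of \citet{fiegel2024}. The lower bound $\sqrt{\kappa(s)T}$ holds without forced moves, although it is not always tight. With forced moves it can fail by an arbitrary factor.

\item We deduce the sample complexity of fixed sampling, up to constants, for every pair of trees without forced moves.

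\item We give a second lower bound that allows the sampling policy to change over time. On regular trees it shows that no scheme, on-policy or otherwise, improves on the regret of uniform sampling by more than a constant.
\end{itemize}

\section{Settings and sampling complexity}

\subsection{Games, fixed sampling and regret}

\paragraph{Game definition} We use the model of \citet{fiegel2024}. An episode has $H$ steps. At step $h$, each player observes the information set of a hidden state and the two act simultaneously. The min-player then loses $\ell_h\in[0,1]$ and the max-player loses $1-\ell_h$. The game is \emph{normalized} if $\sum_h\ell_h\le1$ in every episode, as happens when the only payoff is terminal. We write $V^{\mu,\nu}=\E^{\mu,\nu}\sum_h\ell_h$ and take the side of the min-player.

\paragraph{Tree and policies} A \emph{sequence} is a pair $(x,a)$ of an information set and one of its actions. Information sets and sequences form a tree below a root $\emptyset$, and every sequence of depth less than $H$ has a child. The player knows this tree. A \emph{game on the tree} is any game in which the player's trajectories are paths of it; some paths may have probability zero. An information set is \emph{forced} if it has a single action.

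The realization plan $\mu(x,a)$ of a policy is the product of its action probabilities along the path to $(x,a)$. We identify policies with their realization plans, in which $V^{\mu,\nu}$ is linear.

\paragraph{Fixed sampling and regret} Fix a policy $s$ that gives positive probability to every action. At round $t\in[T]$, the player chooses $\mu^t$ and the opponent simultaneously chooses $\nu^t$. The opponent may use everything that happened in earlier rounds. The player then observes its information sets, actions and losses in one episode played with $(s,\nu^t)$. Its regret is
\[
R^T:=\max_\mu\sum_{t=1}^T\big(V^{\mu^t,\nu^t}-V^{\mu,\nu^t}\big).
\]
The \emph{minimax regret} $\mathfrak R(T,\delta)$ is the infimum of the $\rho$ such that some algorithm guarantees $\Prob(R^T>\rho)\le\delta$ for all games on the tree and all opponents.

In self-play, the max-player does the same with its own sampling policy, in a second episode. The exploitability $\max_{\mu,\nu}(V^{\bar\mu,\nu}-V^{\mu,\bar\nu})$ of the average profile is then at most the sum of the two regrets divided by $T$ \citep{kozuno2021}. A profile is \emph{$\epsilon$-optimal} if its exploitability is at most $\epsilon$.

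\subsection{Complexity of a sampling policy}

Forced moves offer nothing to learn, so we contract them. For $h\in[H]$, the \emph{reduced tree} $\cT_h$ keeps the non-forced information sets of depth at most $h$, with their actions. The children of a sequence, or of the root, are the first such information sets below it. We denote by $\cZ_h$ the set of \emph{leaves}, the sequences of $\cT_h$ with no child. Without forced moves, $\cZ_h$ is the set of sequences of depth $h$.

\begin{definition}
Let $(\xi_z)$ be independent exponential variables of mean one, and let $\iota=\log(1/\delta)$. Define
\[
K_h:=\E\max_\mu\sum_{z\in\cZ_h}\frac{\mu(z)}{s(z)}\,\xi_z,\qquad
\kappa_h:=\max_\mu\sum_{z\in\cZ_h}\frac{\mu(z)}{s(z)},\qquad
\sigma_h:=\max_{z\in\cZ_h}\frac1{s(z)},
\]
all three being zero if $\cZ_h$ is empty. Set
\[
C_h:=K_h+\sigma_h\iota,\qquad r_h:=\min\big\{T,\sqrt{C_hT}\big\}.
\]
\end{definition}

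The quantities $K$ and $\sigma$ of the abstract are $K_H$ and $\sigma_H$. The next proposition, proved in Appendix~\ref{app:complexity}, compares them with $\kappa(s)$.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item[(a)] $\sigma_h\le\kappa_h\le K_h\le(1+\log\AX)\kappa_h$, and $(H-h+1)\kappa_h\le\kappa(s)$.
\item[(b)] $K_h$, $\kappa_h$ and $\sigma_h$ are non-decreasing in $h$.
\item[(c)] Without forced moves, each of them at least doubles from $h$ to $h+1$, and $\kappa(s)\le2\kappa_H$.
\end{enumerate}
\end{proposition}

\begin{remark}
One draw of the maximum defining $K_h$ costs one backward pass through the tree. Moreover, $C_h$ is convex in the realization plan $s$, so minimizing it over sampling policies is a convex problem.
\end{remark}

\section{Exponential perturbations}

The upper bound rests on two properties of Follow the Perturbed Leader \citep{kalai2005}, which we state in the potential form of \citet{abernethy2014}. Let $Q\subset\R_+^n$ be a polytope, let $\lambda\in(0,\infty)^n$, and let $Z_i=\xi_i/\lambda_i$. For $u\in\R^n$, define
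\[
\Phi(u):=\E\max_{w\in Q}\ip{Z-u}{w},\qquad m(u):=\E\operatorname*{argmax}_{w\in Q}\ip{Z-u}{w}.
\]
The maximizer is almost surely unique.

\begin{lemma}\label{lem:ftpl}
For all $u,u'\in\R^n$ and $v\in\R_+^n$,
\begin{align}
\Phi(u')&\le\Phi(u)-\ip{u'-u}{m(u')},\label{eq:convex}\\
m(u+v)&\ge e^{-\ip\lambda v}\,m(u)\quad\text{coordinatewise}.\label{eq:shift}
\end{align}
\end{lemma}

\begin{proof}
If $w$ is the maximizer at $u'$, then $\ip{Z-u'}{w}=\ip{Z-u}{w}-\ip{u'-u}{w}$. Taking expectations gives \eqref{eq:convex}. The event $\{Z\ge v\}$ has probability $e^{-\ip\lambda v}$, and conditionally on it $Z-v$ has the law of $Z$. Since maximizers are non-negative, \eqref{eq:shift} follows.
\end{proof}

We will take $\lambda_z$ proportional to $s(z)$. An importance-weighted loss is proportional to $1/s(z)$, so the weight cancels in \eqref{eq:shift}. The price is $\Phi(0)$, which is proportional to $K_h$.

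\section{\Alg\ algorithm}

\subsection{Algorithm}

\paragraph{Blocks} We group the steps by remaining horizon. For $0\le j\le\log_2H$, block $j$ consists of the depths $h\in[H]$ with $2^j\le H+1-h<2^{j+1}$. Its last depth is $h_j=H+1-2^j$, and its total loss $L_j$ is at most $b_j=2^j$. For normalized games we use a single block containing all depths, with $h_0=H$ and $b_0=1$. A block is \emph{kept} if $0<C_{h_j}\le T$. The index $j$ ranges over kept blocks in Algorithm~\ref{alg:main}.

\paragraph{Leaf of an episode} An episode traces a path in $\cT_{h_j}$. This path can stop before a leaf, when all its remaining moves up to depth $h_j$ are forced. The player then extends it in simulation: it moves to the first child, draws an action from $s$, and repeats until it reaches a leaf. We call the resulting leaf $z_j$.

\begin{algorithm}[ht]
\caption{\Alg}\label{alg:main}
\begin{algorithmic}[1]
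\STATE \textbf{Input:} the tree, $s$, $T$ and $\delta$
\STATE Set $\eta_j=\sqrt{K_{h_j}/T}\,/\,b_j$, and $S_j(z)=0$ for $z\in\cZ_{h_j}$
\FOR{$t=1$ to $T$}
\STATE Draw fresh independent exponential variables $\xi_{j,z}$ of mean one
\STATE Choose $\displaystyle\mu^t\in\operatorname*{argmin}_\mu\sum_j\sum_{z\in\cZ_{h_j}}\frac{\mu(z)}{s(z)}\Big(S_j(z)-\frac{\xi_{j,z}}{\eta_j}\Big)$
\STATE Observe an episode played with $s$, and for each $j$ add $L_j^t$ to $S_j(z_j^t)$
\ENDFOR
\STATE \textbf{Output:} the average of $\mu^1,\dots,\mu^T$
\end{algorithmic}
\end{algorithm}

\paragraph{Local form} The algorithm stores unweighted losses. Let $c(x,a)$ be the sum of $S_j(x,a)-\xi_{j,(x,a)}/\eta_j$ over the blocks in which $(x,a)$ is a leaf. Line~5 is solved by the recursion
\[
U(x)=\min_a\frac1{s(a|x)}\Big(c(x,a)+\sum_{x'\text{ child of }(x,a)}U(x')\Big).
\]
As in \texttt{LocalOMD}, each step divides by the probability of one action only. However, a round takes time $\cO(\AX\log(2H))$, whereas \texttt{LocalOMD} updates a single trajectory.

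\subsection{Theoretical analysis}

\paragraph{Upper bound} The following theorem is proved in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
For every tree, $s$, $T\ge1$, $\delta\in(0,1)$ and opponent, \Alg\ satisfies, with probability at least $1-\delta$,
\[
R^T\le24\sum_{h=1}^Hr_h\le48\sqrt{H\kappa(s)T\log(e\AX/\delta)} .
\]
In a normalized game, its single-block version satisfies $R^T\le12\,r_H$ with the same probability.
\end{theorem}

The proof bounds $R^T$ by $12\sum_jb_jr_{h_j}$, and this bound stays valid if $K_{h_j}$ is replaced throughout by any upper estimate. The balanced policy of \citet{fiegel2024} has $\kappa(s)=\AX$, so fixed sampling attains the worst-case rate of \texttt{BalancedFTRL}.

\paragraph{Lower bound} The lower bound needs no adversary, and it applies even to a single policy returned after the last round.

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ with the following property. Fix a tree, $s$, $T\ge1$, $\delta\le1/40$, $h\in[H]$, and a possibly randomized rule that maps $T$ episodes sampled with $s$ to a policy $\hat\mu$. There is a game on the tree, in which the max-player's actions have no effect, such that with probability greater than $\delta$,
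\[
V^{\hat\mu}-\min_\mu V^\mu\ge c\,(H-h+1)\,r_h/T .
\]
For $h=H$, this game is normalized.
\end{theorem}

The difficulty is to choose the transitions. The definition of $K_h$ suggests sending the player to the leaves where $\xi_z$ is large, but the transitions would then reveal those leaves. We instead choose the transitions from an independent copy $\xi'$. Only a constant factor is lost, because $\min(\xi_z,\xi'_z)$ is again exponential. The proof is in Appendix~\ref{app:lower}.

\paragraph{Optimal rates} Write $\asymp$ for equality up to universal constant factors.

\begin{corollary}\label{cor:exact}
Let $\delta\le1/40$. For every tree, $s$ and $T$,
\[
\frac{c}{1+\log H}\sum_hr_h\;\le\;c\max_h\,(H-h+1)r_h\;\le\;\mathfrak R(T,\delta)\;\le\;24\sum_hr_h .
\]
Without forced moves, $\mathfrak R(T,\delta)\asymp\sum_hr_h$ for all $T$, and
\[
\mathfrak R(T,\delta)\asymp\sqrt{T\big(K_H+\sigma_H\log(1/\delta)\big)}\qquad\text{for }T\ge C_H .
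\]
On any tree, the minimax regret over normalized games is $\asymp r_H$ for all $T$.
\end{corollary}

\begin{corollary}\label{cor:sample}
Suppose that neither player has a forced move. Let $C^{\mathcal X}$ and $C^{\mathcal Y}$ be the values of $C_H$ for their trees and sampling policies. Consider fixed sampling procedures in which each player's output depends only on its own observations. For $\delta\le1/40$ and $\epsilon$ below a universal constant, the number of rounds necessary and sufficient to output an $\epsilon$-optimal profile with probability $1-\delta$, in every game on these trees, is
\[
\asymp\big(C^{\mathcal X}+C^{\mathcal Y}\big)/\epsilon^2 .
\]
\end{corollary}

\begin{remark}[The role of $\kappa$]
Without forced moves, $K_H\ge\kappa(s)/2$, so the regret is at least of order $\min\{T,\sqrt{\kappa(s)T}\}$. This is the lower bound asked for by \citet{fiegel2024}. It is not tight in general, as Section~\ref{sec:examples} shows.

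With forced moves it can fail. Take $H=2$ and one binary decision, sampled uniformly, with $N$ forced information sets after each action. Then $\kappa(s)=2N+2$, while $K_1=K_2=3$ and $\sigma_1=\sigma_2=2$. The regret does not grow with $N$.
\end{remark}

\paragraph{Adaptive sampling} Now let the player choose a new sampling policy at each round from its past observations. This includes on-policy algorithms.

Mark one child of each non-leaf sequence of $\cT_H$. Cut the edges leaving the root and the edges from a sequence to an unmarked child. The tree splits into \emph{components}. Let $n(z)\ge2$ be the number of leaves in the component of the leaf $z$, and set
\[
D:=\sum_{z\in\cZ_H}\log n(z).
\]

\begin{theorem}\label{thm:adaptive}
There is a universal constant $c'>0$ such that, for every tree, marking, $T$ and algorithm with adaptive sampling, some normalized game on the tree and some opponent force $R^T\ge c'\min\{T,\sqrt{DT}\}$ with probability at least $c'$.
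\end{theorem}

The opponent, built in Appendix~\ref{app:adaptive}, reacts to the player's past observations. For a bandit with $A$ arms the bound is of order $\sqrt{AT\log A}$. This is compatible with the $\sqrt{AT}$ rate of \citet{audibert2010}, which concerns the pseudo-regret.

\section{Regular trees}\label{sec:examples}

Consider a tree with one initial information set, $A\ge2$ actions everywhere, and $M$ children after each sequence of depth less than $H$. Let $s$ be uniform. There are $N=A^HM^{H-1}$ leaves, with $N\le\AX\le2N$. We have $\sigma_H=A^H$ and $\kappa_H=N$.

\paragraph{No branching observations} If $M=1$, then $K_H=N\sum_{i\le N}1/i$, so $K_H\asymp\AX\log\AX$. It exceeds $\kappa(s)$ by a logarithmic factor. There is one component, and $D=N\log N$.

\paragraph{Branching observations} If $M\ge2$, then
\[
N\log A\le K_H\le6N\log A .
\]
For the lower bound, fix all actions but the last and optimize the last one. For the upper bound, note that there are at most $A^{2M^{H-1}}$ deterministic realization plans, each reaching $M^{H-1}$ leaves. Since $\E e^{\xi/2}=2$, Jensen's inequality gives $K_H/A^H\le2\log\big(A^{2M^{H-1}}2^{M^{H-1}}\big)$. Also $D\ge N\log A$, since each component has at least $A$ leaves.

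When both players have this tree, Corollary~\ref{cor:sample} gives the sample complexity
\[
\Theta\big((\AX\log A+A^H\log(1/\delta))/\epsilon^2\big).
\]
The bound of \texttt{BalancedFTRL} is $\cO(\AX\log(\AX/\delta)/\epsilon^2)$. As $\log\AX\ge H\log A$ and $\AX\ge HA^H$, the gain is a factor of order at least $H$.

In both cases $K_H=\cO(D)$. By Theorem~\ref{thm:adaptive}, for any fixed $\delta<c'$ and $T\ge C_H$, \Alg\ with uniform sampling has optimal regret among all sampling schemes, up to a constant.

\section{Conclusion}

The cost of a fixed sampling policy is described by two numbers: an expected maximum $K_H$, and the largest importance weight $\sigma_H$, which sets the price of confidence. The same exponential variables give the algorithm and the hard games. Three questions remain.

\paragraph{Forced moves} We do not obtain a constant-factor formula for games that have forced moves and are not normalized. There, Corollary~\ref{cor:exact} leaves a factor $\cO(1+\log H)$.

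\paragraph{Adaptive sampling} Can adaptive sampling beat the best fixed policy by more than a constant on some tree? Theorem~\ref{thm:adaptive} excludes this for the regret on regular trees. It does not bound the sample complexity of adaptive self-play.

\paragraph{Local updates} Can the optimal rate be reached for every $s$ by an algorithm that updates only the observed trajectory?

\appendix

\section{Related works}

\paragraph{Full feedback} When the whole loss vector is observed, dilated entropy gives a regret of order $\sqrt{T\log|\mathcal V|}$, where $\mathcal V$ is the set of deterministic realization plans. \citet{fan2024} showed that this is nearly optimal, and \citet{soleymani2026} that it is optimal up to constants on every tree. The latter result is the closest in spirit to ours. Its proof uses Sudakov minoration with transitions determined by strategy counts, and does not involve importance weights.

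\paragraph{Trajectory feedback} On-policy guarantees were improved successively by \citet{kozuno2021}, \citet{bai2022} and \citet{fiegel2023}. \citet{maiti2025} treat the problem through shortest paths in acyclic graphs, and \citet{pasteris2026} study switching regret. All of these bounds are optimal at best up to logarithms.

\paragraph{Fixed sampling} The framework comes from outcome sampling \citep{lanctot2009}, and balanced sampling policies from \citet{farina2020}. The formulation used here and the quantity $\kappa(s)$ are due to \citet{fiegel2024}. For bandits, \citet{avner2012} separate the observed arm from the played arm.

\paragraph{Techniques} The shift argument of Lemma~\ref{lem:ftpl} is that of \citet{kalai2005}, and \citet{neu2016} combined it with importance weighting. The norm of Appendix~\ref{app:complexity} and its duality with transitions appear in \citet{fan2024}. Passing to an independent copy is the basic device of decoupling \citep{delapena1999}. Appendix~\ref{app:adaptive} uses the classical race between exponential variables.

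\section{Flows and the complexity $K_h$}\label{app:complexity}

Fix $h$ with $\cZ_h\ne\emptyset$. For $y\in\R_+^{\cZ_h}$, set $\|y\|:=\max_\mu\ip y\mu$. This function is convex, homogeneous and monotone. With coordinatewise operations, $K_h=\E\|\xi/s\|$ and $\kappa_h=\|1/s\|$.

A \emph{flow} assigns to the root and to each non-leaf sequence $e$ of $\cT_h$ a distribution $p(\cdot|e)$ on its children. We write $p(e)$ for the product of these probabilities along the path to $e$. Alternating between a flow and a policy leads to a random leaf, so
\begin{equation}\label{eq:flow}
\sum_{z\in\cZ_h}p(z)\mu(z)=1\qquad\text{for every policy }\mu .
\end{equation}

\begin{lemma}\label{lem:cover}
For every $y\in\R_+^{\cZ_h}$, there is a flow $p$ with $y\le\|y\|\,p$ on $\cZ_h$.
\end{lemma}

\begin{proof}
Set $W(z)=y(z)$ at the leaves, $W(x)=\max_aW(x,a)$ at information sets, and $W(e)=\sum_{x\text{ child of }e}W(x)$ at the other sequences and the root. Then $W(\emptyset)=\|y\|$. Take $p(x|e)=W(x)/W(e)$, or any distribution if $W(e)=0$. Induction from the root gives $W(e)\le\|y\|\,p(e)$ for every sequence $e$.
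\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
(a) Every leaf has $\mu(z)=1$ for some policy, so $\sigma_h\le\kappa_h$. Jensen's inequality gives $\kappa_h\le K_h$. Moreover, $K_h\le\kappa_h\,\E\max_z\xi_z\le\kappa_h(1+\log\AX)$.

Let $\mu$ be a deterministic policy attaining $\kappa_h$. For each $z\in\cZ_h$ with $\mu(z)=1$ and each depth $h'\in[h,H]$, there is a sequence $e$ of depth $h'$, equal to or below $z$, with $\mu(e)=1$. It satisfies $s(e)\le s(z)$. No leaf lies below another, so these sequences are distinct. Hence $\kappa(s)\ge(H-h+1)\kappa_h$.

(b) Define an injection $\phi:\cZ_h\to\cZ_{h+1}$ as follows. If $z\in\cZ_{h+1}$, let $\phi(z)=z$. Otherwise some non-forced $x$ of depth $h+1$ lies below $z$. Let $\phi(z)=(x,a)$ with $a$ minimizing $s(a|x)$, so that $s(\phi(z))\le s(z)/2$. Any policy can be changed at depth $h+1$ so that $\mu(\phi(z))=\mu(z)$ for all $z$. The three monotonicity claims follow.

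(c) Without forced moves the second case always occurs, which gives the doubling. Then $\kappa(s)\le\sum_h\kappa_h\le2\kappa_H$.
\end{proof}

\section{\Alg\ analysis}\label{app:upper}

This section proves Theorem~\ref{thm:upper}. Split the regret over blocks. If $C_{h_j}=0$, there is no decision up to depth $h_j$, and the block contributes nothing. If $C_{h_j}>T$, it contributes at most $b_jT=b_jr_{h_j}$. Until the conclusion, $j$ ranges over kept blocks. Put
\[
\theta_j:=\eta_jb_j=\sqrt{K_{h_j}/T}\le1,\qquad\Theta_j:=\sum_{i\ge j}\theta_i .
\]

\paragraph{Estimated losses} Let $\cF^{t-1}$ be generated by the first $t-1$ rounds and by $\nu^t$. Define vectors indexed by $\cZ_{h_j}$:
\[
\hl_j^t:=\frac{L_j^t}{s(z_j^t)}\one_{z_j^t},\qquad\ell_j^t:=\E[\hl_j^t\mid\cF^{t-1}].
\]
Consider the episode up to depth $h_j$, together with its simulated extension. Its likelihood ratio between a policy $\mu$ and $s$ is $\mu(z_j^t)/s(z_j^t)$, because forced moves contribute a factor one. Therefore
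\[
\ip{\ell_j^t}{\mu}=\E^{\mu,\nu^t}[L_j]\le b_j .
\]
For any $\cF^{t-1}$-measurable policy $\mu$, the variable $Y=\ip{\hl_j^t}{\mu}$ thus satisfies
\begin{equation}\label{eq:moments}
0\le Y\le b_j\sigma_{h_j},\qquad\E[Y^2\mid\cF^{t-1}]\le b_j^2\sigma_{h_j}.
\end{equation}

We apply Lemma~\ref{lem:ftpl} with coordinates $(j,z)$, the polytope $Q=\{(\mu(z))_{j,z}\}$, and $\lambda_{j,z}=\eta_js(z)$. Vectors of one block are extended by zero. Then
\[
\ip{\lambda}{\hl_j^t}=\eta_jL_j^t\le\theta_j,\qquad\Phi(0)\le\sum_jK_{h_j}/\eta_j=T\sum_jb_j\theta_j .
\]
Let $u^t=\sum_{k\le t}\sum_j\hl_j^k$. On these coordinates, $m^t:=m(u^{t-1})$ is the conditional mean of $\mu^t$ given $\cF^{t-1}$.

\paragraph{Estimated regret} Pass from $u^{t-1}$ to $u^t$ by adding the vectors $\hl_j^t$ one at a time, in decreasing order of $j$. Let $u$ be the point reached just after adding $\hl_j^t$. By \eqref{eq:convex}, this step decreases $\Phi$ by at least $\ip{\hl_j^t}{m(u)}$. By \eqref{eq:shift}, $m(u)\ge e^{-\Theta_j}m^t$. Since $\Phi(u^T)\ge-\ip{u^T}{\mu}$ for every $\mu$, telescoping gives
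\begin{equation}\label{eq:est}
\sum_je^{-\Theta_j}\sum_t\ip{\hl_j^t}{m^t}\le T\sum_jb_j\theta_j+\sum_j\sum_t\ip{\hl_j^t}{\mu}.
\end{equation}

\paragraph{Estimation error} Fix $j$, and let $\Phi_j,m_j$ be the functions of Lemma~\ref{lem:ftpl} for this block alone. Put
\[
d^t=\sum_{k\le t}(\ell_j^k-\hl_j^k),\qquad v^t=d^{t-1}+\ell_j^t,\qquad n^t=m_j(v^t).
\]
The point $n^t$ is $\cF^{t-1}$-measurable, and $v^t=d^t+\hl_j^t$. Lemma~\ref{lem:ftpl} yields
\begin{align*}
\Phi_j(v^t)&\le\Phi_j(d^{t-1})-\ip{\ell_j^t}{n^t},\\
\Phi_j(d^t)&\le\Phi_j(v^t)+\ip{\hl_j^t}{m_j(d^t)}\le\Phi_j(v^t)+e^{\theta_j}\ip{\hl_j^t}{n^t}.
\end{align*}
Sum over $t$, using $\Phi_j(0)=Tb_j\theta_j$ and $e^{\theta_j}-1\le2\theta_j$. For every $\mu$,
\begin{equation}\label{eq:dev}
\sum_t\ip{\hl_j^t-\ell_j^t}{\mu}\le\Phi_j(d^T)\le3Tb_j\theta_j+e^{\theta_j}X_{j,3},
\qquad X_{j,3}:=\sum_t\ip{\hl_j^t-\ell_j^t}{n^t}.
\end{equation}

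\paragraph{Combining the bounds} Define
\[
X_{j,1}:=\sum_t\ip{\ell_j^t}{\mu^t-m^t},\qquad X_{j,2}:=\sum_t\ip{\ell_j^t-\hl_j^t}{m^t}.
\]
As $1\le e^{-\Theta_j}+\Theta_j$,
\[
\sum_t\ip{\ell_j^t}{\mu^t}\le e^{-\Theta_j}\Big(\sum_t\ip{\hl_j^t}{m^t}+X_{j,1}+X_{j,2}\Big)+Tb_j\Theta_j .
\]
The dyadic sizes give $\sum_jb_j\Theta_j=\sum_i\theta_i\sum_{j\le i}b_j\le2\sum_ib_i\theta_i$. With \eqref{eq:est} and \eqref{eq:dev}, the regret of the kept blocks is at most
\[
6\sum_jb_j\sqrt{K_{h_j}T}+\sum_j\sum_{i=1}^3c_{j,i}X_{j,i},
\qquad c_{j,1}=c_{j,2}=e^{-\Theta_j},\quad c_{j,3}=e^{\theta_j}.
\]

\paragraph{Concentration} Each $X_{j,i}$ has the form $\pm\sum_t(Y^t-\E[Y^t|\cF^{t-1}])$, with $Y^t$ satisfying \eqref{eq:moments}. For $i=1$, this is because $Y^t=\ip{\ell_j^t}{\mu^t}\in[0,b_j]$ and $\sigma_{h_j}\ge1$.

Let $a_j=b_j\sqrt{\sigma_{h_j}T/\iota}$. Since $T\ge\sigma_{h_j}\iota$, we have $Y^t\le a_j$. The inequalities $e^x\le1+x+x^2$ for $x\le1$ and $1+x\le e^x$, applied conditionally at each round, give
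\[
\E\exp(X_{j,i}/a_j)\le\exp\big(Tb_j^2\sigma_{h_j}/a_j^2\big)=e^\iota .
\]
By convexity of the exponential, the same bound holds for the ratio $\sum c_{j,i}X_{j,i}/\sum c_{j,i}a_j$. By Markov's inequality, with probability at least $1-\delta$,
\[
\sum_{j,i}c_{j,i}X_{j,i}\le2\iota\sum_{j,i}c_{j,i}a_j\le10\sum_jb_j\sqrt{\sigma_{h_j}T\iota}.
\]

\paragraph{Conclusion} We have $6\sqrt x+10\sqrt y\le12\sqrt{x+y}$. Adding back the other blocks gives $R^T\le12\sum_jb_jr_{h_j}$. With a single block, this is the claim for normalized games.

In general, $r_h$ is non-decreasing. For $j\ge1$, the term $b_jr_{h_j}$ is therefore at most twice the sum of $r_h$ over the depths with $2^{j-1}<H+1-h\le2^j$. Hence $R^T\le24\sum_hr_h$. Finally, Proposition~\ref{prop:basic}(a) gives $C_h\le\kappa(s)\log(e\AX/\delta)/(H-h+1)$, and $\sum_{k\le H}k^{-1/2}\le2\sqrt H$.\qed

\section{Lower bound for fixed sampling}\label{app:lower}

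This section proves Theorem~\ref{thm:lower} and the two corollaries. We may assume $\cZ_h\ne\emptyset$, and we drop the index $h$ from $\cZ$, $K$, $\kappa$ and $\sigma$.

\subsection{Hard games}

Take a flow $p$ on $\cT_h$ and $\theta\in[-1/4,1/4]^{\cZ}$. At the start of an episode, Nature draws for each leaf $z$ a hidden bit of mean $1/2-\theta(z)$. It then steers the player according to $p$, through forced information sets where necessary. The episode passes through exactly one leaf, after which Nature follows a fixed rule.

The losses are zero before depth $h$. From depth $h$ on, they all equal the bit of the visited leaf. By \eqref{eq:flow},
\[
V^{\hat\mu}-\min_\mu V^\mu=(H-h+1)\,\gap,\qquad
\gap:=\max_\mu\ip{p\theta}{\mu}-\ip{p\theta}{\hat\mu}.
\]
The only information about $\theta$ consists of $T$ independent pairs, each made of a leaf drawn from $ps$ and its bit.

We use the following standard facts \citep[Chapter~14]{lattimore2020}. For laws $P,P'$ and an event $E$,
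\[
\mathrm{TV}(P,P')\le\sqrt{\mathrm{KL}(P,P')/2},\qquad P(E)+P'(E^c)\ge\tfrac12e^{-\mathrm{KL}(P,P')}.
\]
For $0\le\Delta\le1/4$, the divergence between bits of means $1/2\pm\Delta$ is $2\Delta\log\frac{1+2\Delta}{1-2\Delta}\le16\Delta^2$.

\subsection{Three constructions}

\begin{lemma}\label{lem:sigma}
Let $\Delta=\min\{1/4,\sqrt{\sigma\iota/(32T)}\}$. In some hard game, $\Prob(\gap\ge\Delta/2)\ge\sqrt\delta/4$.
\end{lemma}

\begin{proof}
Choose $z$ with $s(z)=1/\sigma$, a flow with $p(z)=1$, and $\theta=\pm\Delta\one_z$. The information set of $z$ is not forced, so $\mu(z)$ ranges over $[0,1]$. The gaps in the two games are $\Delta(1-\hat\mu(z))$ and $\Delta\hat\mu(z)$. The divergence between the laws of the data is at most $16T\Delta^2/\sigma\le\iota/2$. Apply the second standard inequality to $E=\{\hat\mu(z)\le1/2\}$.
\end{proof}

\begin{lemma}\label{lem:kappa}
Let $\Delta=\min\{1/4,\sqrt{\kappa/(32T)}\}$. In some hard game, $\Prob(\gap\ge\Delta/8)\ge1/8$.
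\end{lemma}

\begin{proof}
Let $\mu^0$ be a deterministic policy attaining $\kappa$, and let $S$ be the set of leaves it reaches. Lemma~\ref{lem:cover}, applied to $\one_S/s$, gives a flow with $p\ge1/(\kappa s)$ on $S$. By \eqref{eq:flow}, equality holds on $S$. Set $\theta(z)=\Delta\varepsilon_z$ on $S$, with independent uniform signs, and $\theta=0$ elsewhere.

The information set of a leaf of $S$ is not on the path to any other leaf of $S$. Changing $\mu^0$ at these information sets therefore lets a policy reach exactly those leaves of $S$ with $\varepsilon_z=1$. Thus
\[
\gap=\Delta\sum_{z\in S}p(z)\,\big|\hat\mu(z)-\one\{\varepsilon_z=1\}\big|\le\Delta .
\]
Flipping one sign changes the law of the data by a divergence of at most $16T\Delta^2/\kappa\le1/2$, and so by a total variation of at most $1/2$. Each absolute value therefore has mean at least $1/4$. It follows that $\E\,\gap\ge\Delta/4$ and $\Prob(\gap\ge\Delta/8)\ge1/8$. Some fixed choice of signs satisfies the same bound.
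\end{proof}

\begin{lemma}\label{lem:K}
Assume $K\ge64\kappa$. There are $\Delta\ge\frac1{516}\min\{1,\sqrt{K/(7T)}\}$ and a hard game in which $\Prob(\gap\ge\Delta/32)\ge1/32$.
\end{lemma}

\begin{proof}
\emph{Choice of the transitions.} For $k\in(0,\infty)^{\cZ}$, let $\omega_z=\one\{\xi_z\ge k_z\}$ and define
\[
B(k)=\|k/s\|,\qquad G(k)=\E_\xi\|k\omega/s\|\le B(k).
\]
Take for $k$ an independent copy $\xi'$ of $\xi$. Then $\E B(\xi')=K$, and
\[
k_z\omega_z=\min(\xi_z,\xi_z')\,\one\{\xi'_z\le\xi_z\}.
\]
The minimum is exponential of mean $1/2$, and the indicator is a fair bit independent of it. Jensen's inequality over these bits gives $\E G(\xi')\ge K/4$. We can therefore fix $k$ such that
\begin{equation}\label{eq:choice}
G:=G(k)\ge(K+B)/8,\qquad B:=B(k).
\end{equation}
Since $G\le B$, this implies $B\ge K/7$.

By Lemma~\ref{lem:cover}, there is a flow $p$ such that $\beta:=k/(Bps)\le1$. Set
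\[
\alpha=128,\qquad\Delta=\frac{\min\{1,\sqrt{B/T}\}}{4(\alpha+1)},\qquad\theta=\Delta\beta\omega .
\]
The $\omega_z$ are independent bits of means $e^{-k_z}$. As $p\theta=(\Delta/B)\,k\omega/s$, we have $\gap\le\Delta$ and
\begin{equation}\label{eq:gap}
\E\,\gap=\frac\Delta B\Big(G-\E\ip{k\omega/s}{\hat\mu}\Big).
\end{equation}

\emph{Reduction to independent leaves.} Generate $N$ episodes, where $N$ is an independent Poisson variable of mean $4T$. By Chebyshev's inequality, $\Prob(N\ge T)\ge1/2$. On this event, compute $\hat\mu$ from the first $T$ episodes. Let $\pi_z$ be the posterior probability of $\omega_z=1$ given all $N$ episodes. All terms being non-negative,
\begin{equation}\label{eq:post}
\tfrac12\,\E\ip{k\omega/s}{\hat\mu}\le\E\big[\one\{N\ge T\}\ip{k\pi/s}{\hat\mu}\big]\le\E\|k\pi/s\| .
\end{equation}
The numbers of visits to the leaves are now independent Poisson variables of means $4Tp(z)s(z)$. Let $\Lambda_z$ be the likelihood ratio of the bits seen at $z$, between $\omega_z=1$ and $\omega_z=0$. The $\Lambda_z$ are independent.

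\emph{Bound on the posterior.} Bayes' rule gives $\pi_z\le\Lambda_z/(e^{k_z}-1)$. If $\log\Lambda_z\le k_z/2$, then $k_z\pi_z\le k_z/(2\sinh(k_z/2))\le1$. Otherwise $k_z\pi_z\le k_z\le2\log\Lambda_z$. In both cases,
\begin{equation}\label{eq:pi}
k_z\pi_z\le1+2(\log\Lambda_z)_+ .
\end{equation}

Each visit multiplies $\Lambda_z$ by $1\pm2\Delta\beta_z$, with a uniform sign when $\omega_z=0$. For $0<\gamma\le\alpha+1$, we use $(1+x)^\gamma\le e^{\gamma x}$, and $\cosh x-1\le x^2$ on $[-1,1]$, to get
\begin{align*}
\log\E[\Lambda_z^\gamma\mid\omega_z=0]
&\le4Tp(z)s(z)\big(\cosh(2\gamma\Delta\beta_z)-1\big)\\
&\le16\gamma^2T\Delta^2k_z/B\le k_z .
\end{align*}
Also $\E[\Lambda_z^\alpha|\omega_z=1]=\E[\Lambda_z^{\alpha+1}|\omega_z=0]$, so $\E\Lambda_z^\alpha\le e^{k_z}$. By Markov's inequality, $(\log\Lambda_z)_+$ is stochastically dominated by $(k_z+\xi_z)/\alpha$. Independence, monotonicity of $\|\cdot\|$ and \eqref{eq:pi} give
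\[
\E\|k\pi/s\|\le\kappa+2(B+K)/\alpha\le(B+K)/32 .
\]

\emph{Conclusion.} By \eqref{eq:choice}, \eqref{eq:gap} and \eqref{eq:post},
\[
\E\,\gap\ge\frac\Delta B\cdot\frac{B+K}{16}\ge\frac\Delta{16}.
\]
Since $\gap\le\Delta$, we get $\Prob(\gap\ge\Delta/32)\ge1/32$. Some fixed $\omega$ satisfies the same bound.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\sigma\iota\ge K$, use Lemma~\ref{lem:sigma}. Otherwise use Lemma~\ref{lem:kappa} when $K<64\kappa$, and Lemma~\ref{lem:K} when $K\ge64\kappa$. In each case, $\gap\ge c\min\{1,\sqrt{C_h/T}\}$ for a universal $c$. The three probabilities exceed $\delta$ when $\delta\le1/40$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
In a hard game, the regret is $T$ times the suboptimality of the average policy. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore give the last two inequalities, as well as the claim for normalized games. The first inequality follows from $\sum_{k\le H}1/k\le1+\log H$.

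Suppose there is no forced move, so that $C_{h+1}\ge2C_h$. The depths with $C_h\ge T$ are the last $m$ ones, for some $m\ge0$. They contribute $mT\le\max_h(H-h+1)r_h$ to $\sum_hr_h$. The remaining terms, if any, decrease geometrically and sum to at most $4r_{H-m}$. Hence $\sum_hr_h\le5\max_h(H-h+1)r_h$. The doubling also gives $\sum_hr_h\le4\sqrt{C_HT}$ for all $T$, while $r_H=\sqrt{C_HT}$ for $T\ge C_H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sample}]
For sufficiency, let both players run \Alg\ with confidence parameter $\delta/2$, and use $\sum_hr_h\le4\sqrt{C_HT}$.

For necessity, take the hard game with $h=H$, and let the max-player move through its own tree independently. The exploitability is then the min-player's suboptimality. With probability greater than $\delta$, it is at least $c\min\{1,\sqrt{C^{\mathcal X}/T}\}$. For $\epsilon<c$, this forces $T\ge c^2C^{\mathcal X}/\epsilon^2$. Exchanging the players gives the same bound with $C^{\mathcal Y}$.
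\end{proof}

\section{Lower bound for adaptive sampling}\label{app:adaptive}

This section proves Theorem~\ref{thm:adaptive}. We work on $\cT_H$ and may assume $D>0$.

\paragraph{Weights} Give the leaf $z$ the weight $k_z=\log n(z)$, and let $W(\cdot)$ be the total weight below a node. Define a flow and a policy by
\[
p(x|e)=W(x)/W(e),\qquad q(a|x)=W(x,a)/W(x).
\]
The products telescope, so $p(z)q(z)=k_z/D$. Let $q'_z$ be the product of the $q(a|x)$ along the part of the path to $z$ that lies in the component of $z$. These numbers sum to one in each component.

\paragraph{Game and opponent} Nature follows $p$. The last action of the max-player specifies a bit for each leaf, and the only loss is the bit of the visited leaf, paid at depth $H$. Let
\[
\Delta=\min\{1/4,\sqrt{D/T}/14\}.
\]
The opponent first draws independent fair bits $\omega_z$. At round $t$, it gives the bit of $z$ the mean $1/2-\theta^t(z)$, where
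\[
\theta^t(z)=\Delta(\omega_z-\pi_z^t).
\]
Here $\pi_z^1=1/2$. When the player visits $z$, the number $\pi_z^t$ is multiplied by $1+2\Delta(1-\pi_z^t)$ if the loss is $0$, and by $1-2\Delta(1-\pi_z^t)$ if it is $1$. Otherwise it is unchanged.

Induction with Bayes' rule shows two facts. Given the player's past observations and randomness, the $\omega_z$ are independent with means $\pi_z^t$. Given also the visited leaf, the next loss is a fair bit. In particular, $\E\ip{p\theta^t}{\mu^t}=0$, and $\pi_z^t$ is a martingale of mean $1/2$. The regret is
\[
R^T=\max_\mu\sum_t\ip{p\theta^t}{\mu-\mu^t}\le2\Delta T .
\]

\paragraph{Comparator} Let $\mathcal G$ be generated by all the player's observations and randomness, and write $\pi_z=\pi_z^{T+1}$. Given $\mathcal G$, the $\omega_z$ are independent with means $\pi_z$. On an enlarged probability space, we can thus write
\[
\omega_z=\one\{\xi_z<-\log(1-\pi_z)\},
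\]
where the $\xi_z$ are independent exponentials of mean one, independent of $\mathcal G$.

In each component, call \emph{winner} the leaf minimizing $\xi_z/q'_z$. The winners are independent across components. The leaf $z$ wins with probability $q'_z$, and given this event $\xi_z/q'_z$ is exponential of mean one.

Let $\mu^*$ be a deterministic policy that moves toward the winner in each component. The path to $z$ leaves each earlier component at some sequence. The probability that the winner of that component lies below this sequence is the product of the $q(a|x)$ along the path within that component. Hence $\Prob(\mu^*(z)=1)=q(z)$. As $\mu^*$ is independent of $\mathcal G$,
\[
\E[\mu^*(z)\pi_z^t]=q(z)\,\E\pi_z,\qquad
\E[\mu^*(z)\omega_z]=q(z)\,\E\big[1-(1-\pi_z)^{1/q'_z}\big].
\]
Comparing with $\mu^*$ gives
\begin{equation}\label{eq:ad}
\E R^T\ge\Delta T\sum_z\frac{k_z}D\,\E g_z,\qquad g_z:=(1-\pi_z)-(1-\pi_z)^{1/q'_z}\ge0 .
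\end{equation}

\paragraph{Rarely visited leaves} Let $N_z$ be the expected number of visits to $z$, so that $\sum_zN_z=T$. A visit increases $\log(1/\pi_z^t)$, in conditional mean, by $-\frac12\log(1-4\Delta^2(1-\pi_z^t)^2)\le4\Delta^2$. Therefore
\[
\E\log(1/\pi_z)\le\log2+4\Delta^2N_z .
\]

Call $z$ \emph{good} if $q'_z\le n(z)^{-1/2}$ and $4\Delta^2N_z\le k_z/12$. In a component with $n\ge2$ leaves, fewer than $\sqrt n$ of them, hence at most $n/2$, violate the first condition. The leaves violating the second have total weight at most $48\Delta^2T\le D/4$. So the good leaves have total weight at least $D/4$.

For a good leaf, $\E\log(1/\pi_z)\le\frac16\log(64/q'_z)$. Markov's inequality gives $\Prob(\pi_z\le q'_z/64)\le1/6$, and also $\Prob(\pi_z>3/4)\le2/3$. With probability at least $1/6$, neither event occurs. Since $q'_z\le2^{-1/2}$, we then have
\[
g_z=(1-\pi_z)\big(1-(1-\pi_z)^{1/q'_z-1}\big)\ge\tfrac14\big(1-e^{-(1-q'_z)/64}\big)\ge10^{-3}.
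\]
By \eqref{eq:ad}, $\E R^T\ge\Delta T/24000$. As $R^T\le2\Delta T$, it follows that $\Prob(R^T\ge\Delta T/48000)\ge10^{-5}$.\qed

\end{document}
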